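# Multiplicity-free products of Macdonald polynomials and self-complementary plane partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenkölbl counted self-complementary plane partitions with a central barrier by expanding $s_{(a^m)}(x)\,s_{(b^n)}(x,z)$ for $a\ge b$ and $n\in\{m,m+1\}$. We prove this identity for Macdonald polynomials and arbitrary rectangles, with explicit product coefficients. We then show that every multiplicity-free product of two Schur functions lifts to Macdonald polynomials with the same support and with hook-product coefficients. This proves Stanley's 1989 positivity and hook-product conjectures for all such products. We also obtain a $(q,t)$-enumeration and a $(-1)$-enumeration for barriers of arbitrary length.

## 1. Introduction

Let $P_\lambda$ and $J_\lambda$ be the Macdonald symmetric function and its integral form [M, Ch. VI]. Write
$$P_\mu P_\nu=\sum_\lambda f^\lambda_{\mu\nu}P_\lambda .$$
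At $q=t$, $P_\lambda$ is the Schur function $s_\lambda$, and $f^\lambda_{\mu\nu}$ is the Littlewood–Richardson coefficient $c^\lambda_{\mu\nu}$. A box with arm $i$ and leg $j$ has *lower hook* $1-q^it^{j+1}$ and *upper hook* $1-q^{i+1}t^j$.

### Previous results

Stanley [S1] counted self-complementary plane partitions by expanding products of rectangular Schur functions; see also Okada [O]. Ishikawa, Okada, Tagawa and Zeng [IOTZ] and Eisenkölbl [E, Theorem 2] added a variable to one factor. Eisenkölbl deduced the enumeration with a central barrier [E, Theorem 3]. She also deduced the $(-1)$-enumeration without a barrier when some side is odd [E, Theorem 4]. The coefficient of each power of the extra variable is a multiplicity-free product, and Stembridge [St2] classified all such products.

Much less is known beyond $q=t$. For Jack polynomials, Stanley [S2, Conjectures 8.3 and 8.5] conjectured that $\langle J_\mu J_\nu,J_\lambda\rangle\in\mathbb Z_{\ge0}[\alpha]$, and that it is a product of hooks when $c^\lambda_{\mu\nu}=1$. See [Mi] for recent work on these conjectures. The principal known cases of factorization, for Jack or Macdonald polynomials, are:

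- the Pieri rules and the leading term of a skew function [S2, M];
- triples with at most three rows (Naqvi [N]);
- rectangular or almost rectangular $\lambda$ (Cai and Jing [CJ]; see also Bravi and Gandini [BG]);
- triples with Kostka number $K_{\nu,\lambda-\mu}=1$ (Matveev and Wei [MW]);
- rectangular unions (Alexandersson and Mickler [AM]).

In addition, the $U(m+n)/(U(m)\times U(n))$ vanishing integral of Rains and Vazirani [RV] amounts, by Section 2 below, to the product of two rectangles with a common side length. So the case of Theorem A with $z=0$ and either $a=b$ or $m=n$ is essentially theirs.

### New results

Fix integers $a,b,m\ge0$ and $n\ge1$, and put
$$s=a+b,\qquad N=m+n,\qquad M=\min(2n,2m+1),\qquad h=N-M.$$
Let $c=a$ if $M$ is even, and $c=b$ if $M$ is odd. Let $\mathcal U$ be the set of integer sequences
$$0=u_0\le u_1\le\dots\le u_M\le u_{M+1}=b\qquad\text{with}\quad u_{M-1}\le a.$$
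Put $k_j=u_j-u_{j-1}$ for $1\le j\le M+1$, and $e(u)=\sum_{j\text{ even}}k_j$. Define
$$\lambda(u)=(s-u_2,\ s-u_4,\ \dots,\ c^h,\ \dots,\ u_3,\ u_1),$$
where each of $u_1,\dots,u_M$ is used once and the part $c$ is repeated $h$ times. For $1\le j<p\le M$ put
$$(X_{jp},Y_{jp})=\begin{cases}(q^{u_p-u_j}t^g,\ q^{b-u_j}t^g)&\text{if }p-j=2g,\\ (q^{s-u_p-u_j}t^{N-j-g},\ q^{a-u_j}t^g)&\text{if }p-j=2g+1.\end{cases}$$
Finally, let $\varphi_k(X)=(tX;q)_k/(qX;q)_k$.

**Theorem A.** For any set of variables $x$ and one further variable $z$,
$$P_{(a^m)}(x)\,P_{(b^n)}(x,z)=\sum_{u\in\mathcal U}w(u)\,z^{e(u)}P_{\lambda(u)}(x),$$
where
$$w(u)=\frac{\prod_{j=1}^{M+1}\varphi_{k_j}(1)}{\varphi_b(1)}\prod_{1\le j<p\le M}\frac{\varphi_{k_j}(X_{jp})}{\varphi_{k_j}(Y_{jp})}.$$

At $q=t$ we have $w(u)=1$. The two identities of [E, Theorem 2] are the cases $q=t$, $a\ge b$, $n\in\{m,m+1\}$.

**Theorem B.** Suppose that $s_\mu s_\nu$ is multiplicity-free. Then $f^\lambda_{\mu\nu}\ne0$ if and only if $c^\lambda_{\mu\nu}=1$. In that case $\langle J_\mu J_\nu,J_\lambda\rangle_{q,t}$ is a product of one hook for each box of $\mu$, $\nu$ and $\lambda$, with exactly $|\lambda|$ upper and $|\lambda|$ lower hooks.

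Setting $q=t^\alpha$, dividing by $(1-t)^{2|\lambda|}$ and letting $t\to1$ proves Stanley's Conjectures 8.3 and 8.5 for every multiplicity-free pair $(\mu,\nu)$ and every $\lambda$. We do not settle them for other pairs.

Theorem C in Section 6 extends [E, Theorems 3 and 4].

## 2. Hook polynomials and three moves

Write $[k]=1+q+\dots+q^{k-1}$ and $\{k\}=1+t+\dots+t^{k-1}$. Inequalities in $\mathbb Z[q,t]$ are coefficientwise. Define
$$\Phi\Big(\sum e_{ij}q^it^j\Big)=\prod\Big(\frac{1-q^it^{j+1}}{1-q^{i+1}t^j}\Big)^{e_{ij}}.$$
Then $\Phi$ turns sums into products, and $\Phi([k]X)=\varphi_k(X)$ for a monomial $X$.

Let $\mathcal P_L$ be the set of partitions with $L$ parts, zeros allowed. For $\lambda\in\mathcal P_L$, write $\lambda-k=(\lambda_i-k)_i$ and $\kappa-\lambda=(\kappa-\lambda_L,\dots,\kappa-\lambda_1)$. Put
$$H_\lambda=\sum_{\square\in\lambda}q^{\operatorname{arm}\square}t^{\operatorname{leg}\square},\qquad S_\lambda=\sum_iq^{\lambda_i}t^{L-i},$$
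$$K_\lambda=\sum_it^{L-i}[\lambda_i],\qquad V_\lambda=\sum_{i<j\le L}t^{j-i-1}[\lambda_i-\lambda_j].$$
The boxes in row $i$ with leg $j-i$ contribute $t^{j-i}([\lambda_i-\lambda_{j+1}]-[\lambda_i-\lambda_j])$ to $H_\lambda$. Hence
$$H_\lambda=K_\lambda+(1-t)V_\lambda. \tag{1}$$
Also $V_\lambda=V_{\lambda-k}=V_{\kappa-\lambda}$ and $K_\lambda-K_{\lambda-k}=[k]S_{\lambda-k}$.

We use the following standard facts [M, VI §§4–9].

First, $f^\lambda_{\mu\nu}=0$ unless $\mu,\nu\subseteq\lambda$ and $\ell(\lambda)\le\ell(\mu)+\ell(\nu)$.

Second, the coefficients $\rho^\lambda_{\mu\nu}:=f^\lambda_{\mu\nu}\,\Phi(H_\mu+H_\nu-H_\lambda)$ satisfy
$$P_\lambda(x,y)=\sum_{\mu,\nu}\rho^\lambda_{\mu\nu}P_\mu(x)P_\nu(y),\qquad \rho^\lambda_{\mu\nu}(q,t)=f^{\lambda'}_{\mu'\nu'}(t,q). \tag{2}$$

Third, in $L$ variables,
$$P_\lambda=(x_1\cdots x_L)^kP_{\lambda-k},\qquad P_{\kappa-\lambda}(x)=(x_1\cdots x_L)^\kappa P_\lambda(x_1^{-1},\dots,x_L^{-1}). \tag{3}$$
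The last identity holds because $\lambda\mapsto\kappa-\lambda$ preserves dominance order and the orthogonality weight of [M, VI §9] is invariant under inversion.

**Lemma 1.** In (S) and (B), let $\mu\in\mathcal P_m$, $\nu\in\mathcal P_n$ and $\lambda\in\mathcal P_{m+n}$, with $m,n\ge1$.

**(S)** Let $0\le k\le\lambda_{m+n}$. Then $f^\lambda_{\mu\nu}=0$ unless $k\le\min(\mu_m,\nu_n)$. In that case $\rho^\lambda_{\mu\nu}=\rho^{\lambda-k}_{\mu-k,\nu-k}$, or equivalently
$$f^\lambda_{\mu\nu}=f^{\lambda-k}_{\mu-k,\nu-k}\,\Phi\big([k](S_{\lambda-k}-S_{\mu-k}-S_{\nu-k})\big).$$

**(B)** If $\kappa\ge\max(\lambda_1,\mu_1,\nu_1)$, then $\rho^\lambda_{\mu\nu}=\rho^{\kappa-\lambda}_{\kappa-\mu,\kappa-\nu}$.

**(D)** Let $\mu,\nu,\lambda\in\mathcal P_L$, and choose widths $a\ge\mu_1$ and $b\ge\nu_1$. Then $f^\lambda_{\mu\nu}=0$ unless $\lambda_1\le a+b$. In that case $f^\lambda_{\mu\nu}=f^{a+b-\lambda}_{a-\mu,\,b-\nu}$.

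*Proof.* For (S) and (B), apply (3) to the expansion (2) with $m$ variables $x$ and $n$ variables $y$, and compare coefficients. For (D), invert the variables in the expansion of $P_\mu P_\nu$ in $L$ variables. ∎

Symmetries of this kind are well known; compare [N, BG]. Our method is to alternate them so that the number of variables drops. This is modelled on Katz's reduction of rigid local systems [Ka], although no result from that theory is used.

Call a triple $(\mu,\nu;\lambda)$ **good** if $f^\lambda_{\mu\nu}=\Phi(E)$ for some $E\in\mathbb Z[q,t]$ with
$$E(1,1)=0,\qquad -H_\mu-H_\nu\le E\le H_\lambda .$$
Equivalently, $\rho^\lambda_{\mu\nu}=\Phi(R)$ with
$$R(1,1)=0,\qquad -H_\lambda\le R\le H_\mu+H_\nu. \tag{4}$$

**Lemma 2.** A good triple has the hook-product form stated in Theorem B. Its transpose is also good.

*Proof.* By [M, VI §8], $\langle J_\mu J_\nu,J_\lambda\rangle$ is $f^\lambda_{\mu\nu}$ times all lower hooks of $\mu$ and $\nu$ and all upper hooks of $\lambda$. Split $E=E_+-E_-$ into its positive and negative parts. Since $E_+\le H_\lambda$, the factor $\Phi(E_+)$ changes some upper hooks of $\lambda$ into lower hooks. Likewise $\Phi(-E_-)$ changes equally many lower hooks of $\mu$ and $\nu$ into upper hooks.

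By (2), $f^{\lambda'}_{\mu'\nu'}=\Phi(-R(t,q))$. Since $H_{\lambda'}(q,t)=H_\lambda(t,q)$, the second claim follows from (4). ∎

## 3. Proof of Theorem A

For $u\in\mathcal U$ put
$$W(u)=\sum_{j=1}^{M+1}[k_j]+\sum_{1\le j<p\le M}[k_j](X_{jp}-Y_{jp}),$$
so that $w(u)=\Phi(W(u)-[b])$.

**Proposition 3.** For $0\le d\le b$,
$$P_{(a^m)}P_{(b^{n-1},d)}=\sum_{u\in\mathcal U:\ e(u)=b-d}\Phi(E(u))\,P_{\lambda(u)},\qquad E(u):=W(u)-[d]-[b-d].$$

*Proof.* We use induction on $N$. If $m=0$, then $M=1$. The only term has $u_1=d$, $\lambda(u)=(b^{n-1},d)$ and $E(u)=0$, as required.

Let $m\ge1$, $\mu=(a^m)$ and $\nu=(b^{n-1},d)$. Only $\lambda\in\mathcal P_N$ can occur. Apply (S) with $k=\lambda_N$, which requires $k\le\min(a,d)$. Then apply (D) in $N-1$ variables with widths $a-k$ and $b-k$. The new pair has the same form as $(\mu,\nu)$, with parameters
$$(\tilde m,\tilde n,\tilde a,\tilde b,\tilde d)=(n-1,\ m,\ a-k,\ b-k,\ b-d).$$
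In particular $\tilde N=N-1$, $\tilde M=M-1$ and $\tilde h=h$.

By induction, the terms for the new pair are indexed by sequences $\tilde u$ with $e(\tilde u)=d-k$. The rule $u_{j+1}=\tilde u_j+k$ for $j\ge0$ is a bijection from these pairs $(k,\tilde u)$ to the $u\in\mathcal U$ with $e(u)=b-d$. The two moves send $\lambda(u)$ to $\lambda(\tilde u)$. So the support is as claimed.

For $j\ge2$, the quantities $k_j,X_{jp},Y_{jp}$ of $u$ equal $k_{j-1},X_{j-1,p-1},Y_{j-1,p-1}$ of $\tilde u$. Hence
$$E(u)-E(\tilde u)=[k]\Big(1+\sum_{p=2}^M(X_{1p}-Y_{1p})-q^{d-k}\Big).$$
On the other hand, for $\lambda=\lambda(u)$,
$$S_{\lambda-k}=1+\sum_{p=2}^MX_{1p}+q^{c-k}t^{\lceil M/2\rceil}\{h\},$$
$$S_{\mu-k}+S_{\nu-k}=q^{d-k}+\sum_{p=2}^MY_{1p}+q^{c-k}t^{\lceil M/2\rceil}\{h\}.$$
Thus $\Phi(E(u)-E(\tilde u))$ is exactly the factor in (S). ∎

The branching rule [M, VI (6.24), (7.14′)] gives
$$P_{(b^n)}(x,z)=\sum_{d=0}^b\Phi([d]+[b-d]-[b])\,z^{b-d}P_{(b^{n-1},d)}(x).$$
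Multiplying by $P_{(a^m)}(x)$ and applying Proposition 3 proves Theorem A. ∎

## 4. A rectangle times a near-rectangle

**Proposition 4.** Let $m\ge1$ and $n\ge2$. Let $\mu=(a^m)$, $\nu=(b^{n-1},d)$ and $\lambda=\lambda(u)$, where $e:=e(u)=b-d$. The following triples are good:

- (I) $(\mu,\nu;\lambda)$;
- (II) $(\kappa-\mu,\kappa-\nu;\kappa-\lambda)$ for every $\kappa\ge\lambda_1$, with complements as in (B).

*Proof.* Here $M\ge3$ and $\lambda_1=s-u_2$. By (B), both triples have $\rho=\Phi(R)$, where $R=E(u)+H_\mu+H_\nu-H_\lambda$. Clearly $R(1,1)=0$. We compute $R$ and then check the two inequalities in (4).

**Step 1: a formula for $R$.** For $0\le j<p\le M$ put
$$D_{jp}=t^{\lfloor(p-j-1)/2\rfloor}[u_p-u_j],\qquad G_{jp}=t^{N-\lceil(p+j)/2\rceil}[s-u_p-u_j].$$
For $1\le j\le M$, let $c_j=b$ if $M-j$ is even and $c_j=a$ otherwise. Put
$$F_j=t^{\lfloor(M-j)/2\rfloor}[c_j-u_j],\qquad F=\sum_{j=1}^MF_j.$$
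With sums over $1\le j<p\le M$, put
$$\Omega=\sum_{p-j\text{ odd}}D_{jp}+\sum_{p-j\text{ even}}G_{jp},\qquad V^\circ=\sum_{p-j\text{ even}}D_{jp}+\sum_{p-j\text{ odd}}G_{jp}.$$
In $V_\lambda$, the pairs avoiding the $h$ middle parts contribute $V^\circ$, and the other pairs contribute $\{h\}F$. So (1) gives
$$H_\lambda=K_\lambda+(1-t)V^\circ+(1-t^h)F,\qquad H_\mu=\{m\}[a],$$
$$H_\nu=(\{n\}-1)[b]+[d]+(1-t^{n-1})[e].$$

To evaluate $W(u)$, note that $[k_j]=D_{j-1,j}$ for $j\le M$, that $[k_{M+1}]=F_M$, and that
$$[k_j]X_{jp}=\begin{cases}D_{j-1,p}-tD_{jp}&\text{if $p-j$ is even},\\ G_{j-1,p}-tG_{jp}&\text{if $p-j$ is odd}.\end{cases}$$
For $1\le i<M$, the terms $[k_j]Y_{jp}$ with $p-j=M-i$ telescope to $t^{\lfloor(M-i)/2\rfloor}[c_i]-F_i$. Finally,
$$K_\lambda-\sum_{p\text{ odd}}D_{0p}-\sum_{p\text{ even}}G_{0p}=t^{\lceil M/2\rceil}\{h\}[c]=\{m\}[a]+\{n\}[b]-\sum_{i=1}^Mt^{\lfloor(M-i)/2\rfloor}[c_i].$$
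Combining these gives
$$W(u)=\Omega-tV^\circ+F+K_\lambda-\{m\}[a]-(\{n\}-1)[b],$$
and therefore
$$R=\Omega-V^\circ+t^hF-t^{n-1}[e]. \tag{5}$$

Every term below has the form $t^l[k]$, and we call $l$ its *level*. All comparisons use only the inequalities defining $\mathcal U$.

**Step 2: the lower bound.** Let $K=K_\lambda$ in case (I) and $K=K_{\kappa-\lambda}$ in case (II). By (1) and (5), we must show
$$tV^\circ+t^{n-1}[e]\le\Omega+F+K.$$
We bound each term on the left by a different term on the right.

For $p-j$ even, use $tD_{jp}\le D_{j,p+1}$ if $p\le M-2$, and $tD_{jp}\le F_j$ if $p\in\{M-1,M\}$.

The terms $tG_{jp}$ with $j+p=2\sigma+1$ have level $N-\sigma$. For $j\ge3$, use $tG_{jp}\le G_{j-1,p}$. This leaves $tG_{1,2\sigma}$ and $tG_{2,2\sigma-1}$, whenever these exist. For $\sigma\ge2$, each is at most $G_{1,2\sigma-1}$.

- In case (I), the term of $K$ at this level is $t^{N-\sigma}[\lambda_\sigma]$. Use it for $tG_{1,2\sigma}$, and use $G_{1,2\sigma-1}$ for $tG_{2,2\sigma-1}$.
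- In case (II), the term of $K$ is at least $t^{N-\sigma}[s-u_2-u_{2\sigma-1}]$. If $\sigma=1$, use it for $tG_{12}$. If $\sigma\ge2$, use it for $tG_{2,2\sigma-1}$, and use $G_{1,2\sigma-1}$ for $tG_{1,2\sigma}$.

It remains to bound $t^{n-1}[e]$. If $M$ is even, the unused term $D_{1M}=t^{n-1}[u_M-u_1]$ does this.

If $M$ is odd, take $\sigma=m+1$. Then $N-\sigma=n-1$, and $G_{1,2\sigma}$ does not exist.

- In case (II), $G_{1M}$ is unused. It suffices because $e\le(b-u_M)+(a-u_1)$.
- In case (I), $t^{n-1}[\lambda_{m+1}]$ is unused. If $h>0$, it equals $t^{n-1}[b]$ and suffices. If $h=0$, it equals $t^m[u_M]$. Use it for $tD_{1M}$, which frees $F_1=t^{n-1}[b-u_1]\ge t^{n-1}[e]$.

**Step 3: the upper bound.** Write $R+t^{n-1}[e]=Z_D+Z_G$, where
$$Z_D=\sum_{1\le j<p\le M}(-1)^{p-j-1}D_{jp},\qquad Z_G=\sum_{1\le j<p\le M}(-1)^{p-j}G_{jp}+t^hF.$$
By (1) and $\kappa\ge s-u_2$, it suffices to prove $Z_D+Z_G\le I_1+I_2$, where:

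| Case | $I_1$ | $I_2$ |
|---|---|---|
| (I) | $\{m\}[a]$ | $[e]+(\{n\}-1)[b]$ |
| (II) | $\{m\}[b-u_2]$ | $\{n-1\}[a-u_2]+t^{n-1}[a-u_2+e]$ |

The levels of $Z_D$ are $0\le g<\lfloor M/2\rfloor$. At level $g$, each subtracted term $D_{j,j+2g+2}$ dominates both neighbouring positive terms $D_{j,j+2g+1}$ and $D_{j+1,j+2g+2}$. There is one more positive term than subtracted terms. Hence, for any $1\le j\le M-2g-1$, the coefficient of $t^g$ in $Z_D$ is at most
$$[u_{j+2g+1}-u_j]. \tag{6}$$

Next consider $Z_G$ at level $N-\sigma$, and put $i=2\sigma-M$. The positive terms are the $G_{jp}$ with $j+p=2\sigma$, together with $t^hF_i$ and $t^hF_{i-1}$ when these exist. The subtracted terms are the $G_{jp}$ with $j+p=2\sigma-1$.

Use $G_{jp}\le G_{j,p-1}$ and $t^hF_{i-1}\le G_{i-1,M}$. If $i\le0$, nothing positive remains. If $1\le i\le M$, the level is $h+(M-i)/2$, and the coefficient is at most
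$$[b-u_i]. \tag{7}$$
We may instead use $t^hF_i\le G_{i,M-1}$ when $i<M$, and $G_{iM}\le G_{i-1,M}$ when $2\le i<M$. For $i=M$ we may use $t^hF_M\le G_{M-1,M}$. So the coefficient is also at most
$$[a-u_{i-1}]\ \text{ if } i\ge2,\qquad [s-u_1-u_M]\ \text{ if } i=1. \tag{8}$$

Suppose $M=2m+1$. Then $Z_D$ has levels at most $m-1$, and (7) and (8) concern levels at most $n-1$.

- In case (I), (6) with $j=1$ gives $Z_D\le I_1$. Bound (7) gives $Z_G\le I_2$, since $b-u_M=k_{M+1}\le e$.
- In case (II), (6) with $j=2$ gives $Z_D\le I_1$. Bound (8) gives $Z_G\le I_2$, since $s-u_1-u_M=a-u_2+k_2+k_{M+1}\le a-u_2+e$.

Suppose $M=2n$. Then $Z_D$ has levels at most $n-1$. Bounds (7) and (8) concern levels at most $m-1$, and $i$ is even.

- In case (I), (8) gives $Z_G\le I_1$. Bound (6) with $j=1$ gives $Z_D\le I_2$, since $k_2\le e$.
- In case (II), (7) gives $Z_G\le I_1$. For $Z_D\le I_2$, use (6) with $j=2$ when $g<n-1$. At $g=n-1$, use $u_M-u_1=(u_{M-1}-u_2)+k_2+k_M\le a-u_2+e$. ∎

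**Corollary 5.** Let $\mu$ be a rectangle. Suppose all nonzero parts of $\nu$ are equal, with at most one exception. If $f^\lambda_{\mu\nu}\ne0$, then $(\mu,\nu;\lambda)$ is good.

*Proof.* The case of an empty factor is trivial. If $\nu$ has one row, the Pieri rule [M, VI (6.24)] gives $f^\lambda_{\mu\nu}=\Phi(H^*_\lambda-H^*_\mu-H_\nu)$. Here $H^*$ sums only over boxes in columns meeting $\lambda/\mu$. This triple is good, for any $\mu$.

Otherwise, if the exceptional part is last or absent, use Propositions 3 and 4(I). If it is first, (B) moves it to the last position, and Propositions 3 and 4(II) apply. ∎

## 5. Proof of Theorem B

One more family is needed. In this section $x,y,p,r$ are integers.

**Proposition 6.** Let $\mu=(a,a)$ and $\nu=(x^p,y^r)$, with $x\ge y\ge0$ and $p,r\ge2$. If $f^\lambda_{\mu\nu}\neq0$, then $(\mu,\nu;\lambda)$ is good.

*Proof.* Move (S) with $k=\lambda_{p+r+2}$ preserves $\rho$ and can only decrease $H_\mu$, $H_\nu$ and $H_\lambda$. By (4), we may therefore assume $\lambda\in\mathcal P_L$, where $L=p+r+1$. Put
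$$\gamma=\lambda_L,\quad \bar\lambda=(\lambda_1,\dots,\lambda_{L-1}),\quad m=p+r-1,\quad \kappa=a+x-\gamma,\quad v=a+y-\gamma.$$
Apply the following moves in order. The coefficient stays nonzero, so every move is defined. In particular $\gamma\le\min(a,y)$.

| $j$ | Move | $\mu^j$ | $\nu^j$ | $\lambda^j$ |
|---|---|---|---|---|
| 1 | (D), $L$ variables | $(a^m)$ | $(x,(x-y)^r)$ | $(a+x-\lambda,\,0^{r-1})$ |
| 2 | (B) with $\kappa$ | $((x-\gamma)^m)$ | $(v^r,a-\gamma)$ | $(\kappa^{r-1},\,\lambda-\gamma)$ |
| 3 | (D), $m+r$ variables | $((x-\gamma)^r)$ | $(v^{m-1},y)$ | $(v+x-\bar\lambda,\,(y-\gamma)^{r-1})$ |
| 4 | (S), $k=y-\gamma$ | $((x-y)^r)$ | $(a^{m-1},\gamma)$ | $(a+x-\bar\lambda,\,0^{r-1})$ |
| 5 | (D), $p+r$ variables | $((x-y)^p)$ | $(a,a-\gamma)$ | $\bar\lambda-y$ |

In each move (D), the widths are the first parts of the two factors.

The last triple is good by Corollary 5; let $E^5$ be a polynomial witnessing this. Proposition 3 with $M=4$ shows that
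$$\lambda=(x+a-u_2,\ x+a-u_4,\ x^{p-2},\ y+u_3,\ y+u_1,\ y^{r-2},\ \gamma),\qquad k_2+k_4=\gamma.$$

Move (D) preserves $f$, while (B) and (S) preserve $\rho$. For $\pi\in\{\lambda,\mu,\nu\}$ put $\Delta_\pi=K_{\pi^1}-K_{\pi^2}+K_{\pi^3}-K_{\pi^4}$, using the lengths displayed in the table. By (1),
$$f^\lambda_{\mu\nu}=\Phi(E),\qquad E=E^5+\Delta_\lambda-\Delta_\mu-\Delta_\nu.$$
From the table,
$$\begin{aligned}
\Delta_\mu&=\{m\}([a]-[x-\gamma])+\{r\}([x-\gamma]-[x-y]),\\
\Delta_\nu&=t^r[x]+\{r\}[x-y]-t\{r\}[v]-[a-\gamma]+t\{m-1\}([v]-[a])+[y]-[\gamma],\\
\Delta_\lambda&=\{r-1\}[y-\gamma]-t^L\{r-2\}[\kappa]+\sum_{i=1}^{L-1}\big(t^{r-2+i}[v+x-\lambda_i]-t^{L-i}[\lambda_i-\gamma]\big).
\end{aligned}$$
In the last sum, rows $3,\dots,p$ contribute $t^{r+1}\{p-2\}([v]-[x-\gamma])$. Rows $p+3,\dots,p+r$ contribute $\{r-2\}(t^L[\kappa]-t[y-\gamma])$. The other four rows together contribute
$$\Theta=[k_2]\sum_{i\in\{1,\,p+2\}}q^{\lambda_i-\gamma}t^{L-i}+[k_4]\sum_{i\in\{2,\,p+1\}}q^{\lambda_i-\gamma}t^{L-i}.$$
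After cancellation,
$$E=E^5+\Theta+[\gamma]-([a]-[a-\gamma])-([y]-[y-\gamma])-t^r([x]-[x-\gamma]). \tag{9}$$
Since $\Theta(1,1)=2\gamma$, we have $E(1,1)=0$.

The first $\gamma$ columns of $\lambda$ contribute $[\gamma]\sum_{i=1}^Lq^{\lambda_i-\gamma}t^{L-i}\ge\Theta+[\gamma]$ to $H_\lambda$. The columns after the first $y$ contribute $H_{\lambda^5}\ge E^5$. As $\gamma\le y$, this gives $E\le H_\lambda$.

In $\nu$, take the columns after the first $y$, together with the first $\gamma$ boxes of rows $p$ and $p+r$. They give
$$H_\nu\ge H_{\mu^5}+([y]-[y-\gamma])+t^r([x]-[x-\gamma]).$$
By (1),
$$H_\mu=H_{\nu^5}+([a]-[a-\gamma])-[\gamma]+t[\gamma].$$
Adding these to (9) yields $E+H_\mu+H_\nu\ge E^5+H_{\mu^5}+H_{\nu^5}\ge0$. ∎

*Proof of Theorem B.* A *fat hook* is a partition with exactly two distinct nonzero part sizes. A *near-rectangle* is a fat hook that becomes a rectangle on deleting one row or one column. Stembridge [St2] proved that, for nonempty $\mu$ and $\nu$, the product $s_\mu s_\nu$ is multiplicity-free exactly in the following cases, up to exchanging the factors:

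1. One factor is a single row or column.
2. $\mu$ is a rectangle with two rows or two columns, and $\nu$ is a fat hook.
3. $\mu$ is a rectangle and $\nu$ is a near-rectangle.
4. Both factors are rectangles.

We claim that in each case $f^\lambda_{\mu\nu}\ne0$ implies that the triple is good. By (2) and Lemma 2 we may transpose, so only the row versions need treatment. Case 1 is the Pieri rule, as in the proof of Corollary 5. Cases 3 and 4 are Corollary 5. Case 2 is Proposition 6, unless $p=1$ or $r=1$, when it is again Corollary 5.

A good triple has $f^\lambda_{\mu\nu}=1$ at $q=t$, so $c^\lambda_{\mu\nu}=1$. Conversely, $c^\lambda_{\mu\nu}=1$ forces $f^\lambda_{\mu\nu}\ne0$. Lemma 2 gives the hook product. ∎

## 6. Self-complementary plane partitions with a barrier

Fix $A,B\ge1$ and $a\ge b\ge0$. Put
$$C=a+b,\quad m=\lfloor A/2\rfloor,\quad n=\lceil A/2\rceil,$$
$$\ell=\lfloor (A+B)/2\rfloor,\quad \ell'=\lceil (A+B)/2\rceil,\quad \theta=(A+B+1)/2.$$
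Thus $M=N=A$ in Theorem A.

A *barrier array* is an $A\times C$ matrix with weakly increasing rows and strictly increasing columns, in which entries opposite under the half-turn sum to $A+B+1$. We also require:

- If $A$ is even, all entries lie in $\{1,\dots,A+B\}$, and the entry in row $m$, column $a$ is less than $\theta$.
- If $A$ is odd, the $a-b$ central entries of the middle row equal $\theta$, and all other entries lie in $\{1,\dots,A+B\}$.

As in [E, §4], these encode self-complementary plane partitions in an $A\times B\times C$ box with a central barrier of length $a-b$. The parameters there are $c_1=2a$ and $c_2=2b$. If $a-b\le1$ and $ABC$ is even, the barrier imposes no condition.

Let $T$ be the tableau formed by the entries less than $\theta$. In the $i$th row from the bottom, let $u_{2i-1}$ count the entries less than $\theta$, and let $u_{2i}$ count those at most $\theta$, for indices up to $A$. Column strictness and the barrier condition give $u\in\mathcal U$, and $T$ has shape $\lambda(u)$.

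Conversely, the array is recovered by rotating and complementing $T$ and filling the remaining cells with $\theta$. So barrier arrays correspond bijectively to pairs $(u,T)$, where $T$ is semistandard of shape $\lambda(u)$ with entries at most $\ell$, and $e(u)=0$ if $A+B$ is even.

Let $\psi_T$ be the weight in the tableau formula $P_\lambda=\sum_T\psi_Tx^T$ [M, VI (7.13′)]. Let $\mathcal F$ consist of the cells of the bottom $m$ rows and, if $A$ is odd, the first $b$ cells of the middle row. The *sign* of an array is $(-1)$ raised to the sum of its entries in $\mathcal F$. Moving a cube to the opposite position reverses this sign, so it is Kuperberg's weight [Ku] up to a global sign.

Write $SC(i,j,k)$ for the number of self-complementary plane partitions in an $i\times j\times k$ box.

**Theorem C.**

**(i)** Summing over barrier arrays,
$$\sum w(u)\,\psi_T\,x^Tx_{\ell+1}^{e(u)}=P_{(a^m)}(x_1,\dots,x_\ell)\,P_{(b^n)}(x_1,\dots,x_{\ell'}).$$
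At $x_i=t^{i-1}$ this equals
$$t^{a\binom m2+b\binom n2}\prod_{i=1}^m\frac{(t^{\ell+1-i};q)_a}{(t^i;q)_a}\prod_{i=1}^n\frac{(t^{\ell'+1-i};q)_b}{(t^i;q)_b}.$$

**(ii)** If $A,B,C$ do not all have the same parity, the signed count of barrier arrays is
$$\pm\,SC(m,\ell-m,a)\,SC(n,\ell'-n,b).$$

Letting $q=t\to1$ in (i) gives [E, Theorem 3], in whose second printed formula $c_1$ and $c_2$ should be interchanged. The case $a-b\le1$ of (ii) is [E, Theorem 4]. The parity hypothesis cannot be dropped: for $A=B=2$ and $a=b=1$ the signed count is $\pm2$, whereas $SC(1,1,1)=0$.

*Proof.* For (i), apply Theorem A with $z=x_{\ell+1}$ if $A+B$ is odd, and $z=0$ otherwise. The product is the principal specialization [M, VI (6.11′)].

For (ii), set $q=t$ and $x_i=(-1)^i$. By [St1], $s_{(a^m)}(x_1,\dots,x_\ell)=\pm SC(m,\ell-m,a)$. It therefore suffices to show that the signed count equals the sum in (i), up to sign.

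Suppose $A+B$ is odd. Opposite entries then have equal parity, and exactly $e(u)$ entries in $\mathcal F$ equal $\theta=\ell+1$. So the sign is $x^Tx_{\ell+1}^{e(u)}$, and we are done.

Suppose $A+B$ is even, so that $A+C$ is odd. Here $e(u)=0$. The shape $\lambda=\lambda(u)$ satisfies $\lambda_i+\lambda_{A+1-i}=C$ for $i\le m$, and $\lambda_{m+1}=b$ if $A$ is odd. Opposite integer entries have opposite parity, and $\mathcal F$ has $\lambda_1+\dots+\lambda_m$ entries greater than $\theta$. So the signed count is
$$\sum_{u:\,e(u)=0}(-1)^{\lambda_1+\dots+\lambda_m}s_\lambda(x_1,\dots,x_\ell).$$
We show that the displayed sign is the same for all nonzero terms.

Fix $L\ge\max(A,\ell)$ with $L\equiv\ell\pmod2$, and put $l_i=\lambda_i+L-i$ for $1\le i\le L$. If a term is nonzero, then $s_\lambda(y_1,-y_1,y_2,-y_2,\dots)$, with $L$ arguments, is a nonzero polynomial. In the numerator of its bialternant formula, add and subtract the rows belonging to $\pm y_j$. This gives $\lfloor L/2\rfloor$ rows supported on the even $l_i$, and equally many supported on the odd $l_i$. Hence the number of odd $l_i$ is $\lfloor L/2\rfloor$ or $\lceil L/2\rceil$.

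This number is congruent modulo $2$ to $\sum_i l_i=am+bn+\binom L2$, so it is the same for all nonzero terms. For $i\le m$, the sum $l_i+l_{A+1-i}=C+2L-A-1$ is even, and the unpaired $l_i$ do not depend on $u$. Therefore the number of odd values among $l_1,\dots,l_m$ is constant. So is the parity of $\lambda_1+\dots+\lambda_m$. ∎
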